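\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\TV}{TV}
\newcommand{\PC}{PC}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A linear proof of the monotonicity properties of limits of the
semi-discrete Perona-Malik scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gobbino and Picenni proved that every limit of the semi-discrete scheme for the one-dimensional Perona-Malik equation satisfies the maximum principle and has nonincreasing positive and negative variation. We give a short proof of this theorem. We freeze the diffusivity along the discrete solutions, and we restart the resulting linear system from the cell averages of the limit. No equation for the limit is needed.

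We also give short proofs of the two companion results of the same authors: the counterexample to strict convergence, which we deduce from a balance of mass, and the extension of the theorem to $uv$-evolutions.

\vspace{3ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35B50, 35K59, 35D30, 65M12.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}
u_{t}=(\varphi'(u_{x}))_{x}
\label{eqn:PM}
\end{equation}
in the interval $(0,1)$, with homogeneous Neumann boundary conditions. The model case $\varphi(\sigma)=\frac{1}{2}\log(1+\sigma^{2})$ comes from the work of P.~Perona and J.~Malik~\cite{PM} in image processing. Since $\varphi''(\sigma)<0$ for large $\sigma$, diffusion runs backward where the solution is steep, and the Cauchy problem is ill-posed (see~\cite{Kich}).

\step{Limits of the semi-discrete scheme}

Discretizing the space variable turns (\ref{eqn:PM}) into a system of ordinary differential equations, along which the maximum and the total variation do not increase. These bounds yield compactness as the mesh is refined~\cite{GG,BNPT}, and the limit points are called generalized solutions.

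M.~Gobbino and N.~Picenni~\cite{GP} proved that the maximum and the total variation of a generalized solution $u$ are nonincreasing as well. The difficulty is the following. If $u_{k}\to u$ are the discrete solutions and $s<t$, semicontinuity gives only
\begin{equation}
\TV(u(t))\leq\liminf_{k\to+\infty}\TV(u_{k}(t))\leq\liminf_{k\to+\infty}\TV(u_{k}(s)),
\label{est:naive}
\end{equation}
and the last term can exceed $\TV(u(s))$. An example in~\cite{GP} shows that this can happen for all $s>0$, even if it does not happen for $s=0$.

\step{Previous proofs}

The argument of~\cite{GP} takes place in the continuum. It starts from a weak limit $v$ of the discrete fluxes, which satisfies $u_{t}=v_{x}$, and shows that $v\cdot Du\geq 0$ as a measure. Pairs with these properties are called $uv$-evolutions. A maximum principle for such pairs is then proved in every space dimension, by means of traces and the chain rule in $BV$. Finally, this principle is applied, by induction on $m$, to the function $\sum_{i}(-1)^{i}u(t,x_{i})$ on a simplex of dimension $2m$.

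Recently M.~Caselli, M.~Freguglia and N.~Picenni~\cite[Theorems~1.3 and~4.3]{CFP} adapted this strategy to less regular pairs, in order to treat the fourth order regularization of (\ref{eqn:PM}). We are not aware of a proof along different lines.

\step{Main result -- Monotonicity by freezing the diffusivity}

Our proof keeps the chain (\ref{est:naive}), and applies it to a better sequence. Let us write $\varphi'(\sigma)=g(\sigma)\sigma$, and let us regard the values of $g$ along $u_{k}$ as given coefficients. Then $u_{k}$ solves a \emph{linear} discrete diffusion equation. Let $w_{k}$ be the solution of the same linear equation that starts at time $s$ from the cell averages of $u(s)$. By construction $\TV(w_{k}(s))\leq\TV(u(s))$. Moreover, the linear flow is a contraction in $L^{2}$, and hence $w_{k}(t)$ has the same limit as $u_{k}(t)$. Thus (\ref{est:naive}), with $w_{k}$ in place of $u_{k}$, proves the theorem.

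The complete proof is in section~\ref{sec:mono}. It involves no limit flux, no product of functions and measures, no additional space variables, and no induction. Its ingredients are classical. The form $u'=A(u)u$ of the scheme, with its extremum principle and its convex Lyapunov functionals, is the basis of the theory of J.~Weickert and B.~Benhamouda~\cite{WB,W}. The estimate of the variation is a semi-discrete version of A.~Harten's lemma~\cite{Harten} (see also~\cite{GG}). The only step that we claim as new is the use of the restarted sequence $w_{k}$.

\step{Two complements}

The other two results of~\cite{GP} play no role in our proof of the main theorem, but they also admit short proofs, which we include.

In the counterexample we keep the idea of~\cite{GP}, namely a thin plateau protected by a small jump. We place it on top of a line with critical slope, rather than a sine. All slopes outside the jump then start from their largest possible value, and a balance of mass replaces the construction of sub/supersolutions. The fact that a plateau moves according to the flux through its jumps is familiar from the slow time analysis of the scheme (see~\cite{CG}).

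For $uv$-evolutions we keep from~\cite{GP} the idea of integrating over a simplex, but we integrate a product of convex functions instead of a convex function of a sum. The boundary terms then vanish identically, so that a one-dimensional integration by parts is enough. This is close in spirit to the classical use of determinants on ordered simplices for linear diffusions~\cite{KM}.

\step{Structure of the paper}

Section~\ref{sec:statements} contains definitions and statements. The main theorem is proved in section~\ref{sec:mono}. Sections~\ref{sec:example} and~\ref{sec:uv} deal with the counterexample and with $uv$-evolutions, respectively.

\section{Notations and statements}\label{sec:statements}

For the main theorem we assume only that
\begin{equation}
\varphi\in C^{2}(\re)
\qquad\text{and}\qquad
\sigma\varphi'(\sigma)\geq 0\quad\forall\sigma\in\re.
\label{hp:sign}
\end{equation}
In this case $\varphi'(0)=0$, and the \emph{diffusivity}
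\begin{equation}
g(\sigma):=\frac{\varphi'(\sigma)}{\sigma}\quad\text{if }\sigma\neq 0,
\qquad\qquad
g(0):=\varphi''(0)
\label{defn:g}
\end{equation}
is continuous and nonnegative. For the counterexample we use the standing assumptions of~\cite{GP}, which imply (\ref{hp:sign}).
\begin{itemize}
\item[(H)] The function $\varphi\in C^{2}(\re)$ is even, $\varphi''$ is bounded, $\varphi(0)=0$ and $\varphi''(0)>0$. For some $\sigma_{1}>0$, the derivative $\varphi'$ is nondecreasing in $[0,\sigma_{1}]$ and nonincreasing in $[\sigma_{1},+\infty)$. Finally, $\varphi'(\sigma)\to 0$ as $\sigma\to+\infty$.
\end{itemize}

We write $\|\cdot\|_{p}$ for the norm of $L^{p}((0,1))$, $\sigma_{+}$ for $\max\{\sigma,0\}$, and $u(t)$ for the function $x\mapsto u(t,x)$. The \emph{positive variation} of $f\in L^{1}((0,1))$ is
\begin{equation}
\TV^{+}(f):=\sup\sum_{i=1}^{2m}(-1)^{i}f(x_{i})\in[0,+\infty],
\label{defn:TV}
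\end{equation}
where the supremum is over all $m\geq 1$ and all Lebesgue points $x_{1}\leq\ldots\leq x_{2m}$ of $f$ in $(0,1)$. We set $\TV^{-}(f):=\TV^{+}(-f)$ and $\TV:=\TV^{+}+\TV^{-}$. When $f\in BV((0,1))$, the numbers $\TV^{\pm}(f)$ are the masses of the positive and negative part of the measure $Df$, as in~\cite{GP}.

\subsection{The scheme and its generalized solutions}

Let $\PC_{n}$ be the space of functions on $(0,1)$ that are constant in each of the $n$ cells $((i-1)/n,i/n)$. We call $f(i)$ the value of $f\in\PC_{n}$ in the $i$-th cell, and we encode the Neumann conditions in the convention $f(0):=f(1)$ and $f(n+1):=f(n)$. The discrete derivatives are
\[
D_{n}^{+}f(i):=n\,(f(i+1)-f(i)),
\qquad\qquad
D_{n}^{-}q(i):=n\,(q(i)-q(i-1)).
\]
Thus every $f\in\PC_{n}$ satisfies
\[
D_{n}^{+}f(0)=D_{n}^{+}f(n)=0
\qquad\text{and}\qquad
\TV^{+}(f)=\frac{1}{n}\sum_{i=1}^{n-1}\left(D_{n}^{+}f(i)\right)_{+}.
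\]

The \emph{semi-discrete scheme} for (\ref{eqn:PM}) is the system
\begin{equation}
u'(t,i)=D_{n}^{-}\left(\varphi'(D_{n}^{+}u)\right)(t,i)
\qquad
\forall t\geq 0,\quad\forall i\in\{1,\ldots,n\},
\label{eqn:DPM}
\end{equation}
whose unknown is a differentiable curve $u:[0,+\infty)\to\PC_{n}$.

\begin{defn}[Generalized solutions, {\cite[Definition~2.4]{GP}}]\label{defn:gen}
A curve $u\in C^{0}([0,+\infty);L^{2}((0,1)))$ is a \emph{generalized solution} to (\ref{eqn:PM}) if there are an increasing sequence of positive integers $n_{k}$, and solutions $u_{k}$ to (\ref{eqn:DPM}) with $n=n_{k}$, such that
\begin{equation}
\sup_{k}\left\{\|u_{k}(0)\|_{\infty}+\TV(u_{k}(0))\right\}<+\infty,
\label{hp:bound}
\end{equation}
and $u_{k}(t)\to u(t)$ in $L^{2}((0,1))$, uniformly on bounded time intervals.
\end{defn}

The next result (see~\cite[Theorems~2.5 and~2.7]{GG}) provides generalized solutions. We need it only for the counterexample.

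\begin{thmbibl}[Existence and compactness]\label{thm:cpt}
Assume (H). Then (\ref{eqn:DPM}) has a unique solution for every initial datum in $\PC_{n}$. If $n_{k}$ is increasing, every sequence of solutions $u_{k}$ with $n=n_{k}$ that satisfies (\ref{hp:bound}) has a subsequence that converges in $L^{2}((0,1))$, uniformly on bounded time intervals.
\end{thmbibl}

\subsection{Main results}

The main theorem is \cite[Theorem~2.7]{GP}, where it is stated under assumption (H).

\begin{thm}[Monotonicity]\label{thm:mono}
Assume (\ref{hp:sign}), and let $u$ be a generalized solution to (\ref{eqn:PM}). Then the following statements hold true in $[0,+\infty)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Maximum principle).} The function $t\mapsto\esssup u(t)$ is nonincreasing, and the function $t\mapsto\essinf u(t)$ is nondecreasing.
\item \emph{(Positive and negative variation).} The functions $t\mapsto\TV^{+}(u(t))$ and $t\mapsto\TV^{-}(u(t))$ are nonincreasing.
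\end{enumerate}
\end{thm}

The counterexample is \cite[Theorem~2.6]{GP}.

\begin{thm}[Instantaneous loss of strict convergence]\label{thm:example}
Assume (H). Then there exist $u$ and $u_{k}$ as in Definition~\ref{defn:gen} such that
\[
\lim_{k\to+\infty}\|u_{k}(0)\|_{\infty}=\|u(0)\|_{\infty},
\qquad
\lim_{k\to+\infty}\TV(u_{k}(0))=\TV(u(0)),
\]
while for every $t>0$
\[
\liminf_{k\to+\infty}\|u_{k}(t)\|_{\infty}>\|u(t)\|_{\infty},
\qquad
\liminf_{k\to+\infty}\TV(u_{k}(t))>\TV(u(t)).
\]
\end{thm}

\subsection{UV-evolutions}

The last statement is \cite[Proposition~2.10]{GP}. We normalize the interval to $(0,1)$ by an affine change of variable.

\begin{defn}[{\cite[Definition~2.8 and Remark~2.9]{GP}}]\label{defn:uv}
A pair $(u,v)$ of measurable functions on $(0,+\infty)\times(0,1)$ is a \emph{$uv$-evolution} if $u\in W^{1,1}((0,T);L^{1}((0,1)))$ for every $T>0$, and for almost every $t>0$
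\begin{itemize}
\item $u(t)\in BV((0,1))$, $v(t)\in W^{1,1}((0,1))$, and $v(t,0)=v(t,1)=0$,
\item $u_{t}(t)=v_{x}(t)$, and the measure $v(t)\cdot Du(t)$ is nonnegative.
\end{itemize}
We identify $u$ with its representative in $C^{0}([0,+\infty);L^{1}((0,1)))$.
\end{defn}

\begin{prop}[Monotonicity for $uv$-evolutions]\label{prop:uv}
Both conclusions of Theorem~\ref{thm:mono} hold true whenever $(u,v)$ is a $uv$-evolution.
\end{prop}

\section{Monotonicity results for generalized solutions}\label{sec:mono}

In this section $F(f)$ denotes any of the four quantities
\[
\esssup f,\qquad\esssup(-f),\qquad\TV^{+}(f),\qquad\TV^{+}(-f).
\]
Theorem~\ref{thm:mono} says that $t\mapsto F(u(t))$ is nonincreasing. We need two standard lemmas, whose proofs we recall. Let $P_{n}f\in\PC_{n}$ be the function whose value in each cell is the average of $f$ in that cell, so that $P_{n}f\to f$ in $L^{2}$ for every $f\in L^{2}((0,1))$.

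\begin{lemma}[Semicontinuity and averaging]\label{lemma:F}
The functional $F$ is lower semicontinuous in $L^{2}((0,1))$, and $F(P_{n}f)\leq F(f)$ for every $f$ and every $n$.
\end{lemma}

\begin{proof}
The essential supremum of $f$ is the supremum of its averages $f_{I}$ over intervals $I\subseteq(0,1)$. Similarly, $\TV^{+}(f)$ is the supremum of the sums $\sum_{i=1}^{2m}(-1)^{i}f_{I_{i}}$, where the intervals $I_{i}\subseteq(0,1)$ have equal length and nondecreasing left endpoints. Indeed, each such sum is an average of translates of a sum as in (\ref{defn:TV}), and conversely we can shrink the intervals to Lebesgue points. Hence $F$ is a supremum of continuous functionals. If we allow only intervals that are cells, the supremum becomes $F(P_{n}f)$.
\end{proof}

\begin{lemma}[Linear discrete diffusion]\label{lemma:linear}
Let $a_{0},\ldots,a_{n}:[s,+\infty)\to[0,+\infty)$ be continuous, and let $w:[s,+\infty)\to\PC_{n}$ be a solution to
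\begin{equation}
w'(t,i)=n\left\{a_{i}(t)D_{n}^{+}w(t,i)-a_{i-1}(t)D_{n}^{+}w(t,i-1)\right\}
\qquad\forall i\in\{1,\ldots,n\}.
\label{eqn:linear}
\end{equation}
Then $t\mapsto\|w(t)\|_{2}$ and $t\mapsto F(w(t))$ are nonincreasing.
\end{lemma}

\begin{proof}
Since $-w$ is also a solution, it is enough to consider the norm, the maximum and $\TV^{+}$. Let $z_{i}:=D_{n}^{+}w(t,i)$, so that $z_{0}=z_{n}=0$. If $\psi\in C^{1}(\re)$ is convex, summation by parts gives
\[
\frac{d}{dt}\sum_{i=1}^{n}\psi(w(t,i))=
-n\sum_{i=1}^{n-1}a_{i}z_{i}\left\{\psi'(w(t,i+1))-\psi'(w(t,i))\right\}\leq 0.
\]
The choice $\psi(\sigma)=\sigma^{2}$ settles the norm. The choice $\psi(\sigma)=(\sigma-c)_{+}^{2}$ shows that any bound $w\leq c$ persists in time, which settles the maximum.

For $1\leq i\leq n-1$ we have $z_{i}'=n^{2}(a_{i+1}z_{i+1}-2a_{i}z_{i}+a_{i-1}z_{i-1})$. Therefore, the locally Lipschitz functions $p_{i}:=(z_{i})_{+}$ satisfy, for almost every $t$,
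\[
p_{i}'\leq n^{2}(a_{i+1}p_{i+1}-2a_{i}p_{i}+a_{i-1}p_{i-1}).
\]
Indeed, where $z_{i}>0$ this follows from $z_{i\pm 1}\leq p_{i\pm 1}$, while in the set where $z_{i}\leq 0$ the left-hand side vanishes almost everywhere and the right-hand side is nonnegative. Since $p_{0}=p_{n}=0$, summing over $i$ we obtain
\[
\frac{d}{dt}\TV^{+}(w(t))\leq-n(a_{1}p_{1}+a_{n-1}p_{n-1})\leq 0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $u_{k}$ be as in Definition~\ref{defn:gen}, and let $0\leq s<t$. By (\ref{defn:g}), the curve $u_{k}$ solves the linear system (\ref{eqn:linear}) with $n=n_{k}$ and with the continuous nonnegative coefficients
\begin{equation}
a_{i}(\tau):=g\left(D_{n_{k}}^{+}u_{k}(\tau,i)\right).
\label{defn:frozen}
\end{equation}
Let $w_{k}:[s,+\infty)\to\PC_{n_{k}}$ be the solution to this linear system, \emph{with the same coefficients}, such that $w_{k}(s)=P_{n_{k}}u(s)$. Lemma~\ref{lemma:linear}, applied to the solution $w_{k}-u_{k}$, gives
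\[
\|w_{k}(t)-u_{k}(t)\|_{2}\leq\|P_{n_{k}}u(s)-u_{k}(s)\|_{2}\to 0,
\]
and hence $w_{k}(t)\to u(t)$ in $L^{2}((0,1))$. From Lemma~\ref{lemma:F}, and Lemma~\ref{lemma:linear} applied to $w_{k}$, we conclude that
\[
F(u(t))\leq
\liminf_{k\to+\infty}F(w_{k}(t))\leq
\liminf_{k\to+\infty}F(P_{n_{k}}u(s))\leq
F(u(s)).
\qedhere
\]
\end{proof}

\begin{rmk}[Scope of the argument]
We did not use the bound (\ref{hp:bound}), and we used the convergence of $u_{k}$ only at the two times $s$ and $t$. On the other hand, the proof needs an approximation that is itself monotone. It does not apply to the fourth order regularization studied in~\cite{CFP}.
\end{rmk}

\section{The counterexample through a balance of mass}\label{sec:example}

Here we prove Theorem~\ref{thm:example}.

\step{Choice of the data}

By (H) there is an increasing sequence $\{n_{k}\}_{k\geq 2}$ such that $n_{k}$ is a multiple of $k$ and
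\begin{equation}
\frac{n_{k}}{k}\geq\sigma_{1},
\qquad\qquad
\varphi'\left(\frac{n_{k}}{k}\right)\leq\frac{1}{2k^{3}}.
\label{defn:nk}
\end{equation}
We write $n:=n_{k}$ and $m:=n-n/k$, and we consider the solution $u_{k}$ to (\ref{eqn:DPM}) with
\[
u_{k}(0,i):=\sigma_{1}\left(\frac{i}{n}-\frac{1}{2}\right)+
\begin{cases}
0 & \text{if }i\leq m,\\
2/k & \text{if }i>m.
\end{cases}
\]
These data are nondecreasing and converge uniformly to $\sigma_{1}(x-1/2)$. This proves (\ref{hp:bound}) and the two claims at $t=0$. By Theorem~\ref{thm:cpt}, a subsequence converges to a generalized solution $u$. All limits below are taken along this subsequence.

\step{Bounds on the slopes}

The slopes $z_{i}(t):=D_{n}^{+}u_{k}(t,i)$ satisfy, for every $t\geq 0$,
\begin{equation}
z_{i}(t)\geq 0\quad\text{for every }i,
\qquad\qquad
z_{i}(t)\leq\sigma_{1}\quad\text{for every }i\neq m.
\label{est:slopes}
\end{equation}
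The first bound says that $\TV^{-}(u_{k}(t))$ remains zero, and follows from Lemma~\ref{lemma:linear} with the coefficients (\ref{defn:frozen}). The second one is the preservation of subcritical regions of~\cite{GG}. To check it, we observe that $\varphi'$ attains its maximum in $\sigma_{1}$, and hence for $1\leq i\leq n-1$
\[
z_{i}'=n^{2}\left\{\varphi'(z_{i+1})-2\varphi'(z_{i})+\varphi'(z_{i-1})\right\}\leq
2n^{2}\left\{\varphi'(\sigma_{1})-\varphi'(z_{i})\right\}.
\]
Since $\varphi'$ is Lipschitz continuous, and $z_{i}(0)=\sigma_{1}$ when $i\neq m$, Gronwall's lemma gives $(z_{i}-\sigma_{1})_{+}\equiv 0$ for these indices.

\step{The plateau stays high}

Let $L(t)$ and $R(t)$ be the averages of $u_{k}(t,i)$ over $i\leq m$ and over $i>m$, and let $J(t):=z_{m}(t)/n$ be the height of the jump. Summing the equations (\ref{eqn:DPM}), and using that $n/m\leq 2\leq k$, we find
\begin{equation}
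L'=\frac{n}{m}\,\varphi'(z_{m})\leq k\,\varphi'(z_{m}),
\qquad\qquad
R'=-k\,\varphi'(z_{m}).
\label{eqn:mass}
\end{equation}
On the other hand,
\[
R-L=J+\frac{1}{n}\sum_{i=1}^{m-1}\frac{i}{m}\,z_{i}+\frac{1}{n}\sum_{i=m+1}^{n-1}\frac{n-i}{n-m}\,z_{i},
\]
and by (\ref{est:slopes}) the two sums never exceed their initial values. It follows that
\[
J(t)-J(0)\geq(R-L)(t)-(R-L)(0)\geq-2k\int_{0}^{t}\varphi'(z_{m}(\tau))\,d\tau.
\]

As long as $J\geq 1/k$, from (\ref{defn:nk}) and (H) we know that $\varphi'(z_{m})\leq 1/(2k^{3})$, and therefore $J(t)\geq J(0)-t/k^{2}$. Since $J(0)>2/k$, the function $J$ cannot reach the value $1/k$ in $[0,k]$. Hence the bound on $\varphi'(z_{m})$ holds in the whole of $[0,k]$, where (\ref{eqn:mass}) gives $R(t)\geq R(0)-1/(2k)$. Since $R(0)\to\sigma_{1}/2$, we obtain
\begin{equation}
\liminf_{k\to+\infty}\,\max_{i}u_{k}(t,i)\geq\frac{\sigma_{1}}{2}
\qquad\forall t\geq 0.
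\label{est:plateau}
\end{equation}

\step{The limit moves}

Let us consider the moment
\[
Q(f):=\int_{0}^{1}\left(x-\frac{1}{2}\right)f(x)\,dx.
\]
Integrating by parts, and using (\ref{est:slopes}) and $J(t)\leq\TV(u_{k}(0))\leq\sigma_{1}+1$, we find
\[
Q(u_{k}(t))=\frac{1}{2n}\sum_{i=1}^{n-1}\frac{i}{n}\left(1-\frac{i}{n}\right)z_{i}\leq
\frac{1}{n}\sum_{i\neq m}z_{i}+\frac{\sigma_{1}+1}{k}.
\]
By (H), the minimum $\lambda$ of $g$ in $[0,\sigma_{1}]$ is positive. Summing by parts in (\ref{eqn:DPM}) we deduce that
\[
\frac{d}{dt}Q(u_{k}(t))=-\frac{1}{n}\sum_{i=1}^{n-1}\varphi'(z_{i})\leq
-\frac{\lambda}{n}\sum_{i\neq m}z_{i}\leq
-\lambda\left(Q(u_{k}(t))-\frac{\sigma_{1}+1}{k}\right).
\]
If we integrate and let $k\to+\infty$, we obtain $Q(u(t))\leq e^{-\lambda t}Q(u(0))$. Since $Q(u(0))>0$, this shows that $u(t)\neq u(0)$ for every $t>0$.

\step{Conclusion}

Let $t>0$. The scheme preserves the integral, and hence $u(t)$ has zero average. Since $m/n\to 1$, from (\ref{est:slopes}) we deduce that $u(t)$ is Lipschitz continuous in $(0,1)$, with $0\leq u_{x}\leq\sigma_{1}$. Moreover $u_{x}<\sigma_{1}$ in a set of positive measure, because otherwise $u(t)=u(0)$. Therefore
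\[
u(t,1)=\int_{0}^{1}x\,u_{x}(t,x)\,dx<\frac{\sigma_{1}}{2},
\qquad
-u(t,0)=\int_{0}^{1}(1-x)\,u_{x}(t,x)\,dx<\frac{\sigma_{1}}{2}.
\]
Thus $\|u(t)\|_{\infty}<\sigma_{1}/2$, and the first strict inequality follows from (\ref{est:plateau}). Finally, $\TV(u_{k}(t))=\max u_{k}(t)+\max(-u_{k}(t))$, so that (\ref{est:plateau}) and Lemma~\ref{lemma:F} give
\[
\liminf_{k\to+\infty}\TV(u_{k}(t))\geq\frac{\sigma_{1}}{2}-u(t,0)>u(t,1)-u(t,0)=\TV(u(t)),
\]
which is the second one.\qed

\section{The extension to UV-evolutions}\label{sec:uv}

We call \emph{zigzag} a finite sequence of real numbers $c=(c_{1},\ldots,c_{d})$ such that $c_{1}\leq c_{2}\geq c_{3}\leq\ldots$, with alternating inequalities. We say that $f\in L^{1}((0,1))$ \emph{realizes} $c$ if it has Lebesgue points $x_{1}<\ldots<x_{d}$ such that $(-1)^{i}(f(x_{i})-c_{i})>0$ for every $i$.

\begin{lemma}[Zigzags are not created]\label{lemma:zigzag}
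Let $(u,v)$ be a $uv$-evolution, and let $0\leq s<t$. Then every zigzag realized by $u(t)$ is realized by $u(s)$.
\end{lemma}

\begin{proof}
Let $\psi$ be defined by $\psi(0)=0$ and $\psi'(\sigma)=\min\{\sigma_{+},1\}$, and let $\psi_{i}(\sigma):=\psi((-1)^{i}(\sigma-c_{i}))$. These functions are convex and nonnegative. Since $c$ is a zigzag,
\begin{equation}
\psi_{i}'\cdot\psi_{j}\equiv 0
\qquad\text{whenever }|i-j|=1.
\label{eqn:disjoint}
\end{equation}
On the simplex $\Omega:=\{0<x_{1}<\ldots<x_{d}<1\}$ we consider the integral
\[
E(\tau):=\int_{\Omega}\prod_{i=1}^{d}\psi_{i}(u(\tau,x_{i}))\,dx.
\]
It is positive if and only if $u(\tau)$ realizes $c$, and hence it suffices to show that $E$ is nonincreasing. Now $E$ is a bounded multilinear form on $L^{1}((0,1))$ evaluated at the curves $\psi_{i}(u(\tau))$, which are locally of class $W^{1,1}$ in time. Therefore $E$ is locally absolutely continuous, and for almost every $\tau$ (which we omit on the right)
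\begin{equation}
E'(\tau)=\sum_{i=1}^{d}\int_{\Omega}\psi_{i}'(u(x_{i}))\,v_{x}(x_{i})\prod_{j\neq i}\psi_{j}(u(x_{j}))\,dx.
\label{eqn:E'}
\end{equation}

Since $v$ is continuous in $x$, the condition $v\cdot Du\geq 0$ means that $u$ is nondecreasing in every open interval where $v>0$, and nonincreasing in every open interval where $v<0$. The $BV$ function $\psi_{i}'(u)$ inherits this property, because $\psi_{i}'$ is nondecreasing. Thus $v\cdot D[\psi_{i}'(u)]\geq 0$. Setting $x_{0}:=0$ and $x_{d+1}:=1$, and integrating by parts, for almost every choice of the variables $x_{j}$ with $j\neq i$ we find
\[
\int_{x_{i-1}}^{x_{i+1}}\psi_{i}'(u)\,v_{x}\,dx_{i}\leq\Big[\psi_{i}'(u)\,v\Big]_{x_{i-1}}^{x_{i+1}}.
\]
After multiplication by $\prod_{j\neq i}\psi_{j}(u(x_{j}))\geq 0$, both boundary terms vanish, either by (\ref{eqn:disjoint}) or because $v=0$ at the endpoints of $(0,1)$. Hence every term in (\ref{eqn:E'}) is nonpositive.
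\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uv}]
Since $(-u,-v)$ is also a $uv$-evolution, it is enough to consider the infimum and the positive variation. Let $0\leq s<t$. Lemma~\ref{lemma:zigzag} with $d=1$ says that $\essinf u(t)<c_{1}$ implies $\essinf u(s)<c_{1}$, which settles the infimum.

Now let $S=\sum_{i=1}^{2m}(-1)^{i}u(t,x_{i})$ be a positive sum as in (\ref{defn:TV}). If two consecutive terms have a nonpositive sum, we delete them. This preserves the alternation of signs and does not decrease $S$. Thus we can assume that
\[
u(t,x_{1})<u(t,x_{2})>u(t,x_{3})<\ldots<u(t,x_{2m}).
\]
For small $\varepsilon>0$, the numbers $c_{i}:=u(t,x_{i})-(-1)^{i}\varepsilon$ form a zigzag realized by $u(t)$, and hence by $u(s)$. It follows that
\[
\TV^{+}(u(s))\geq\sum_{i=1}^{2m}(-1)^{i}c_{i}=S-2m\varepsilon.
\]
We conclude by letting $\varepsilon\to 0^{+}$ and taking the supremum over $S$.
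\end{proof}

\begin{rmk}[Sign changes]
Lemma~\ref{lemma:zigzag}, applied to $\pm u$ and to constant zigzags, shows that for every $\ell\in\re$ the number of essential sign changes of $u(t)-\ell$ is nonincreasing in time. This is one form of the property in the spirit of S.~Angenent~\cite{Angenent} that was suggested in \cite[Remark~2.12]{GP}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Angenent}
S.~Angenent.
The zero set of a solution of a parabolic equation.
\emph{J. Reine Angew. Math.} \textbf{390} (1988), 79--96.

\bibitem{BNPT}
G.~Bellettini, M.~Novaga, M.~Paolini, C.~Tornese.
Convergence of discrete schemes for the Perona-Malik equation.
\emph{J. Differential Equations} \textbf{245} (2008), 892--924.

\bibitem{CFP}
M.~Caselli, M.~Freguglia, N.~Picenni.
On De Giorgi's conjecture about the fourth order regularization of the Perona-Malik equation.
Preprint (2026), arXiv:2612.04136.

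\bibitem{CG}
M.~Colombo, M.~Gobbino.
Slow time behavior of the semidiscrete Perona-Malik scheme in one dimension.
\emph{SIAM J. Math. Anal.} \textbf{43} (2011), 2564--2600.

\bibitem{GG}
M.~Ghisi, M.~Gobbino.
Gradient estimates for the Perona-Malik equation.
\emph{Math. Ann.} \textbf{337} (2007), 557--590.

\bibitem{GP}
M.~Gobbino, N.~Picenni.
Monotonicity properties of limits of solutions to the semidiscrete scheme for a class of Perona-Malik type equations.
\emph{SIAM J. Math. Anal.} \textbf{56} (2024), 2034--2062.
Statements and numbering are quoted from the preprint arXiv:2304.04729.

\bibitem{Harten}
A.~Harten.
High resolution schemes for hyperbolic conservation laws.
\emph{J. Comput. Phys.} \textbf{49} (1983), 357--393.

\bibitem{KM}
S.~Karlin, J.~McGregor.
Coincidence probabilities.
\emph{Pacific J. Math.} \textbf{9} (1959), 1141--1164.

\bibitem{Kich}
S.~Kichenassamy.
The Perona-Malik paradox.
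\emph{SIAM J. Appl. Math.} \textbf{57} (1997), 1328--1342.

\bibitem{PM}
P.~Perona, J.~Malik.
Scale-space and edge detection using anisotropic diffusion.
\emph{IEEE Trans. Pattern Anal. Mach. Intell.} \textbf{12} (1990), 629--639.

\bibitem{W}
J.~Weickert.
\emph{Anisotropic Diffusion in Image Processing}.
Teubner, Stuttgart, 1998.

\bibitem{WB}
J.~Weickert, B.~Benhamouda.
A semidiscrete nonlinear scale-space theory and its relation to the Perona-Malik paradox.
In \emph{Advances in Computer Vision}, Springer, Wien, 1997, 1--10.

\end{thebibliography}

\end{document}
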